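\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\is}{\mathrm{is}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\nes}{\mathrm{ne}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bf Sums of Increasing Words and Linked Partitions}

\vskip 3mm
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Chen, Guo and Pang settled conjectures of de Mier and Kim by proving that the crossing number and the nesting number are symmetrically distributed on linked partitions with prescribed left-hand and right-hand endpoints. Their proof and the later ones rest on the $K$-theoretic combinatorics of increasing tableaux. We give a short proof that uses no tableaux and assumes no earlier theorem. In a suitable algebra of words, the sums of strictly increasing words generate a commutative subring. One determinant shows that this subring is stable under discarding the words with a long increasing subword, and the symmetry then follows by reading words backwards. As supplements, we give direct proofs of the theorem of Chen, Guo and Pang on the rows and columns of vacillating Hecke tableaux, and of the theorem of Bloom and Saracino on moon polyominoes.
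\end{abstract}

\noindent{\bf Keywords:} linked partition, crossing, nesting, noncommutative elementary symmetric function

\vspace{6pt}
\noindent{\bf AMS Classifications:} 05A05, 05A18, 05E05

\section{Introduction}

Elementary symmetric functions in noncommuting variables go back to the work of Lascoux and Sch\"utzenberger \cite{LS} on the plactic monoid. The $k$-th such function is the sum of all words of length $k$ that are strictly monotone in a fixed direction. Fomin and Greene \cite{FG} showed that a few relations on two and three letters force these sums to commute, so that they obey the usual identities of symmetric functions.

In this paper, we use these sums to count linked partitions with bounded crossing and nesting numbers. The count is obtained by a recurrence in an algebra of words. Reversing the words exchanges the two bounds, and it turns a multiplication on the right into a multiplication on the left. We show that the recurrence never leaves a commutative subring, so that the side does not matter.

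Linked partitions come from the work of Dykema \cite{Dykema} in free probability. A linked partition of $[n]=\{1,\ldots,n\}$ is a family of nonempty blocks with union $[n]$, such that an element shared by two blocks is the minimum of exactly one of them, and that one is not a singleton. Following Chen, Wu and Yan \cite{CWY}, join the minimum of each block by an arc to every other element of the block. This identifies a linked partition of $[n]$ with a set of arcs $(i,j)$, where $1\le i<j\le n$, in which no two arcs have the same right-hand endpoint $j$. A left-hand endpoint $i$ may be repeated. We work with this description throughout.

Arcs $(i_1,j_1),\ldots,(i_r,j_r)$ with $i_1<\cdots<i_r$ are called an $r$-crossing if $i_r<j_1<\cdots<j_r$, and an $r$-nesting if $i_r<j_r<\cdots<j_1$. Write $\cro(P)$ and $\nes(P)$ for the largest sizes of a crossing and of a nesting in $P$. For $S,T\subseteq[n]$, let $L_n(S,T)$ consist of the linked partitions of $[n]$ whose sets of left-hand and right-hand endpoints are $S$ and $T$. Let $f_{n,S,T}(i,j)$ count those $P\in L_n(S,T)$ for which $\cro(P)=i$ and $\nes(P)=j$.

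\begin{theorem}[Chen, Guo and Pang {\cite[Theorem 4.2]{CGP}}]\label{main}
For all $S,T\subseteq[n]$ and all positive integers $i$ and $j$,
\[
f_{n,S,T}(i,j)=f_{n,S,T}(j,i).
\]
\end{theorem}

Summing over all pairs $(S,T)$ gives the symmetry over all linked partitions, conjectured by de Mier \cite{Mier}. The blocks are disjoint exactly when $S\cap T=\emptyset$, so summing over the disjoint pairs gives the symmetry over front representations of set partitions, conjectured by Kim \cite{Kim}. The case $|S|=|T|$ is the theorem on set partitions that Chen, Deng, Du, Stanley and Yan \cite{CDDSY} obtained from the Robinson--Schensted algorithm.

The proof in \cite{CGP} passes through a bijection with vacillating Hecke tableaux. It needs the Hecke insertion algorithm and its inverse \cite{BKSTY}, together with a theorem of Thomas and Yong \cite{TY11} that they proved by jeu de taquin for increasing tableaux \cite{TY09}. Guo and Poznanovi\'c \cite{GP} found another proof, valid for stack polyominoes, which combines Hecke insertion, growth diagrams and jeu de taquin; see also Guo and Li \cite{GL}. Bloom and Saracino \cite{BS} reached moon polyominoes by means of $K$-infusion and a new variant of the RSK correspondence. The proof below uses none of these constructions, nor ordinary RSK. Unlike the earlier proofs, it is not bijective.

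Several of its ingredients are known, although we prove all that we use. The equivalence of words in Section 2 is that of having the same ``RID data'' in \cite{BS}, and the relations \eqref{knuth} are the $K$-Knuth relations of Buch and Samuel \cite{BuchSamuel}. The commutativity in Proposition \ref{comm} is a case of the result of Fomin and Greene, and the induction we use for it is in the manner of Blasiak and Fomin \cite{BF}. The decomposition behind Proposition \ref{trunc} is a classical consequence of the Jacobi--Trudi determinant \cite[Section I.3]{Mac}. The words attached to a linked partition are those of \cite{CDDSY,CGP}. What appears to be new is the use of Proposition \ref{trunc} in place of an insertion algorithm.

The material is arranged in the following way. Section 2 introduces the algebra of words and proves the two propositions. Section 3 deduces Theorem \ref{main}, whose proof is then complete. The last two sections are independent supplements. Section 4 proves the other main theorem of \cite{CGP}, on the rows and columns of a vacillating Hecke tableau. Section 5 derives the theorem of Bloom and Saracino.

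\section{An algebra of words}

In this section, we construct a commutative ring of sums of words. We show that it is stable under reversal, and under discarding the words that contain a long monotone subword.

For a word $w$ of positive integers, let $\is(w)$ and $\de(w)$ be the greatest lengths of a strictly increasing and of a strictly decreasing subword. The letters of a subword need not be adjacent. Let $w^*$ be $w$ read backwards, and let $w|_I$ be the subword formed by the letters that lie in $I$. We write $v\equiv w$ if
\[
\is(v|_I)=\is(w|_I)\quad\text{and}\quad \de(v|_I)=\de(w|_I)
\quad\text{for every interval } I.
\]
Equivalent words have the same set of letters and the same values of $\is$ and $\de$. The equivalence is preserved by reversal and by restriction to an interval. It is also preserved by concatenation. Indeed, $\is((vw)|_I)$ is the maximum of $\is(v|_{I'})+\is(w|_{I''})$ over all ways to cut $I$ into a lower part $I'$ and an upper part $I''$, possibly empty, and similarly for $\de$.

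We have
\begin{equation}\label{knuth}
\begin{aligned}
xx&\equiv x, &\qquad xzx&\equiv zxz &\qquad &(x<z),\\
xzy&\equiv zxy, & yxz&\equiv yzx & &(x<y<z).
\end{aligned}
\end{equation}
The first relation is clear. In the other three, if $I$ contains $x$ and $z$, then both sides have $\is=\de=2$. If not, then the two restrictions agree up to the first relation.

Let $\A_n$ be the ring whose $\mathbb{Z}$-basis is the set of classes of words on $[n]$, with concatenation as product. We write $u_x$ for the class of the letter $x$, and $1$ for that of the empty word. In particular, $\A_0=\mathbb{Z}$. Reversal extends to a linear involution with $(FG)^*=G^*F^*$. Using a central variable $t$, define
\begin{align*}
E(t)&=\sum_{k\ge0}e_kt^k=(1+tu_1)(1+tu_2)\cdots(1+tu_n),\\
H(t)&=\sum_{k\ge0}h_kt^k=(1-tu_n)^{-1}\cdots(1-tu_2)^{-1}(1-tu_1)^{-1}.
\end{align*}
Thus $e_k$ is the sum of the strictly increasing words of length $k$, and $h_k$ is the sum of the weakly decreasing words of length $k$. Set $h_k=0$ for $k<0$. Since
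\begin{equation}\label{EH}
E(-t)H(t)=1,
\end{equation}
the $e_k$ and the $h_k$ generate the same subring of $\A_n$. We call it $\CC_n$.

\begin{proposition}\label{comm}
The ring $\CC_n$ is commutative and is stable under reversal.
\end{proposition}

\begin{proof}
For an interval $I\subseteq[n]$, let $E_I(t)$ be the product of the factors $1+tu_x$ with $x\in I$, in increasing order. We show by induction on $|I|$ that $E_I(s)E_I(t)\in\A_n[[s,t]]$ is symmetric in $s$ and $t$. For $I=[n]$, this says that the $e_k$ commute.

The case $|I|\le1$ is clear. Let $I=[x,z]$ with $x<z$, and write $E_I(s)=XYZ$, where $X=1+su_x$, $Y=E_{[x+1,z-1]}(s)$ and $Z=1+su_z$. In the same way, write $E_I(t)=X'Y'Z'$. Put $c=u_zu_x-u_xu_z$. By \eqref{knuth},
\[
u_xc=cu_z,\qquad\text{and}\qquad u_yc=cu_y=0\quad\text{for } x<y<z.
\]
We have $ZX'=X'Z+stc$ and $YcY'=c$, and therefore
\begin{align*}
E_I(s)E_I(t)&=XYX'ZY'Z'+st\,XcZ'\\
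&=(XYX'Y')\,(YY')^{-1}\,(YZY'Z')+st\,XcZ'.
\end{align*}
The three products in parentheses are symmetric by induction. So is
\[
XcZ'=c+(s+t)u_xc+st\,u_xcu_z,
\]
and commutativity follows.

Since $u_x^2=u_x$, the inverse of $1-\frac{t}{1+t}u_x$ is $1+tu_x$. Hence $E(t)^*=H\bigl(\frac{t}{1+t}\bigr)$, and every $e_k^*$ lies in $\CC_n$.
\end{proof}

For $a\ge0$, let $\tau_a$ be the linear map on $\A_n$ that fixes a word $w$ if $\is(w)\le a$, and sends it to $0$ otherwise. The following property is the key to the proof.

\begin{proposition}\label{trunc}
For every $a\ge 0$, we have $\tau_a(\CC_n)\subseteq\CC_n$.
\end{proposition}

\begin{proof}
Let $W\subseteq\CC_n$ be the span of the products of at most $a$ of the $h_k$. Let $J$ be the ideal of $\CC_n$ generated by $e_{a+1},e_{a+2},\ldots$. A concatenation of at most $a$ weakly decreasing words has $\is\le a$, so $\tau_a$ is the identity on $W$. A word with a strictly increasing factor of length greater than $a$ has $\is>a$, so $\tau_a$ vanishes on $J$. It is thus enough to prove that $\CC_n=W+J$.

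By Proposition \ref{comm}, $\CC_n$ is spanned by the products $h_{m_1}\cdots h_{m_r}$ with $m_1\ge\cdots\ge m_r\ge1$. Suppose that one of them is not in $W+J$. Keeping $\sum m_i$ fixed, choose such a product with $\sum m_i^2$ as large as possible. Then $r>a$. Consider
\[
\Delta=\det\,(h_{m_i-i+j})_{1\le i,j\le r}.
\]
By \eqref{EH},
\[
h_N-e_1h_{N-1}+\cdots+(-1)^ae_ah_{N-a}\in J\qquad\text{for all }N\ge1.
\]
Taking $N=m_i-i+r$, we see that modulo $J$ the last column is a $\CC_n$-linear combination of the $a$ columns before it. Hence $\Delta\in J$.

The diagonal term of $\Delta$ is the chosen product. The term of any other permutation $\sigma$ has indices $m_i'=m_i-i+\sigma(i)$. These have the same sum as the $m_i$, and
\[
\sum (m_i')^2-\sum m_i^2=2\sum m_i\bigl(\sigma(i)-i\bigr)+\sum\bigl(\sigma(i)-i\bigr)^2>0,
\]
the first sum on the right being nonnegative because the $m_i$ weakly decrease. Such a term is zero if some $m_i'<0$. Otherwise, after dropping the factors $h_0=1$ and sorting the rest, it lies in $W+J$ by maximality. So the diagonal term lies in $W+J$ too, a contradiction.
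\end{proof}

For example, if $a=1$ and $m_1=m_2=1$, then $\Delta=h_1^2-h_2=e_2$, and $\tau_1(h_1^2)=h_2$.

Let $\tau_{a,b}$ be the linear map that fixes the words with $\is\le a$ and $\de\le b$, and sends all other words to $0$. Since reversal exchanges $\is$ and $\de$, we have $\tau_{a,b}(F)=\tau_a\bigl(\tau_b(F^*)^*\bigr)$. With the two propositions, this gives
\begin{equation}\label{tau}
\tau_{a,b}(\CC_n)\subseteq\CC_n
\qquad\text{and}\qquad
\tau_{a,b}(F)^*=\tau_{b,a}(F^*).
\end{equation}

\section{Words and linked partitions}

In this section, we prove Theorem \ref{main} by building linked partitions one vertex at a time, from right to left.

Let $P$ be a linked partition of $[n]$, and let $0\le k\le n$. List the arcs $(i,j)$ of $P$ with $i\le k<j$ in decreasing order of $j$, and let $w_k(P)$ be the word formed by their left-hand endpoints. For example, if $P=\{(1,3),(2,4),(1,5),(3,6)\}$, then $w_3(P)=312$ and $w_2(P)=121$.

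The strictly increasing subwords of $w_k(P)$ correspond to the nestings among the listed arcs, and the strictly decreasing subwords to the crossings. All the arcs of a given nesting or crossing are listed when $k$ is its largest left-hand endpoint. Hence
\begin{equation}\label{max}
\nes(P)=\max_k\,\is(w_k(P)),\qquad \cro(P)=\max_k\,\de(w_k(P)).
\end{equation}
For $1\le k\le n$, the definition also shows the following.
\begin{itemize}
\item[(i)] The letter $k$ occurs in $w_k(P)$ if and only if $k$ is a left-hand endpoint of $P$.
\item[(ii)] The word $w_{k-1}(P)$ arises from $w_k(P)$ by deleting every $k$ and then, if $P$ has an arc $(i,k)$, appending $i$.
\end{itemize}

Fix $S,T\subseteq[n]$. Let $\delta_k\colon\A_k\to\A_{k-1}$ delete every $k$ from a word. Let $\varepsilon_k\colon\A_k\to\A_{k-1}$ send the words containing $k$ to $0$ and fix the others. These are ring homomorphisms that commute with reversal. They send $E_{[k]}(t)$ to $(1+t)E_{[k-1]}(t)$ and to $E_{[k-1]}(t)$, respectively, so both map $\CC_k$ into $\CC_{k-1}$. Put
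\[
D_k=\begin{cases}\delta_k-\varepsilon_k,&k\in S,\\ \varepsilon_k,&k\notin S,\end{cases}
\qquad\qquad
g_k=\begin{cases}u_1+\cdots+u_{k-1},&k\in T,\\ 1,&k\notin T.\end{cases}
\]
Note that $\delta_k-\varepsilon_k$ sends the words without $k$ to $0$ and deletes $k$ from the others. Note also that $g_k^*=g_k\in\CC_{k-1}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $a,b\ge0$. For $0\le k\le n$, let $\LL_k$ be the set of linked partitions $P$ of $[n]$ such that
\begin{itemize}
\item the set of right-hand endpoints of $P$ is $T\setminus[k]$;
\item the set of left-hand endpoints of $P$ greater than $k$ is $S\setminus[k]$;
\item $\is(w_l(P))\le a$ and $\de(w_l(P))\le b$ for $k\le l\le n$.
\end{itemize}
Define
\[
F_k(a,b)=\sum_{P\in\LL_k}w_k(P)\in\A_k.
\]
Then $F_n(a,b)=1$. By \eqref{max}, the integer $F_0(a,b)$ is the number of $P\in L_n(S,T)$ with $\nes(P)\le a$ and $\cro(P)\le b$.

An arc ending at $k$ has no effect on the words $w_l$ with $l\ge k$. So each member of $\LL_{k-1}$ is obtained exactly once in the following way. Take a member of $\LL_k$ in which $k$ is a left-hand endpoint if and only if $k\in S$. If $k\in T$, add an arc $(i,k)$ with any $i<k$. Keep the result if its word $w_{k-1}$ has $\is\le a$ and $\de\le b$. By (i) and (ii), these three steps give
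\begin{equation}\label{rec}
F_{k-1}(a,b)=\tau_{a,b}\bigl(D_k(F_k(a,b))\,g_k\bigr).
\end{equation}

It follows from \eqref{tau} and \eqref{rec} that $F_k(a,b)\in\CC_k$ for all $k$, $a$ and $b$. We claim that $F_k(a,b)^*=F_k(b,a)$. This holds for $k=n$. If it holds for $k$, then
\begin{align*}
F_{k-1}(a,b)^*&=\tau_{b,a}\bigl(g_k\,D_k(F_k(b,a))\bigr)\\
&=\tau_{b,a}\bigl(D_k(F_k(b,a))\,g_k\bigr)=F_{k-1}(b,a),
\end{align*}
because $\CC_{k-1}$ is commutative. Reversal is the identity on $\A_0=\mathbb{Z}$, so $F_0(a,b)=F_0(b,a)$. Finally,
\[
f_{n,S,T}(i,j)=F_0(j,i)-F_0(j-1,i)-F_0(j,i-1)+F_0(j-1,i-1),
\]
which is symmetric in $i$ and $j$.
\end{proof}

As an illustration, take $n=5$, $S=\{1,2,3\}$, $T=\{3,4,5\}$ and $(a,b)=(1,2)$. Then \eqref{rec} gives
\begin{align*}
F_4&=u_1+u_2+u_3+u_4, & F_1&=2+u_1,\\
F_3&=u_1+u_2+u_3+u_2u_1+u_3u_1+u_3u_2, & F_0&=1.\\
F_2&=2u_1+2u_2+u_2u_1,
\end{align*}
The one linked partition counted is $\{(1,3),(2,4),(3,5)\}$. For $(a,b)=(2,1)$ every word above is reversed, and the one counted is $\{(2,3),(3,4),(1,5)\}$.

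\section{Vacillating Hecke tableaux}

Chen, Guo and Pang deduce Theorem \ref{main} from a statement about the shapes produced by Hecke insertion. We had no need of that statement. In this section, we show that it too follows from the equivalence $\equiv$, without jeu de taquin and without the theorem of Thomas and Yong.

An increasing tableau is a filling of a Young diagram by positive integers that strictly increase along rows and down columns. The Hecke insertion $U\leftarrow x$ of \cite{BKSTY} starts by inserting $x$ into the first row of $U$. To insert $x$ into a row $R$, possibly empty, look for the least entry $y>x$ of $R$. If $y$ exists, replace it by $x$ provided that the result is an increasing tableau, and in either case insert $y$ into the next row. If $y$ does not exist, append $x$ to $R$ provided that the result is an increasing tableau, and in either case stop.

Given a linked partition $P$ of $[n]$, let $U_{2n}$ be empty, and proceed for $k=n,\ldots,1$ as follows. Obtain $U_{2k-1}$ from $U_{2k}$ by removing the entries equal to $k$. Set $U_{2k-2}=(U_{2k-1}\leftarrow i)$ if $P$ has an arc $(i,k)$, and $U_{2k-2}=U_{2k-1}$ otherwise. The vacillating Hecke tableau of $P$, denoted $\phi^{-1}(P)$ in \cite{CGP}, is the sequence of shapes of $U_0,\ldots,U_{2n}$, with a certain corner marked whenever an insertion leaves the shape unchanged. The marks make the construction invertible, by the reverse insertion of \cite{BKSTY}. We use neither the marks nor the invertibility.

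\begin{theorem}[Chen, Guo and Pang {\cite[Theorem 4.1]{CGP}}]\label{shape}
The largest number of columns of a diagram in the vacillating Hecke tableau of $P$ is $\nes(P)$, and the largest number of rows is $\cro(P)$.
\end{theorem}

Let $\row(U)$ be the word obtained by reading the rows of $U$ from left to right, beginning with the bottom row. The next proposition is known, even for $K$-Knuth equivalence, through jeu de taquin \cite{BuchSamuel,TY11}. For $\equiv$ it can be checked directly.

\begin{proposition}\label{ins}
For every increasing tableau $U$ and positive integer $x$, we have $\row(U\leftarrow x)\equiv\row(U)\,x$.
\end{proposition}

\begin{proof}
Consider one step, in which a letter $x$ is inserted into a row $R$ and turns it into $R'$. Let $Q$ be the row above $R$ at that moment. Read $Q$ or $y$ as the empty word if it does not exist. It suffices to show that $RxQ\equiv yR'Q$, since these steps, performed in turn, transform $\row(U)\,x$ into $\row(U\leftarrow x)$.

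Let $\alpha$ be the part of $R$ smaller than $x$. If $y$ exists, let $\beta$ be the part of $R$ greater than $y$. The last two relations in \eqref{knuth}, applied repeatedly, then give
\[
y\beta x\equiv yx\beta\qquad\text{and}\qquad \alpha yx\equiv y\alpha x.
\]

\noindent
Case 1: $x$ is placed in $R$. If $y$ does not exist, then $Rx=R'$. Otherwise $Rx=\alpha y\beta x\equiv\alpha yx\beta\equiv y\alpha x\beta=yR'$.

\smallskip\noindent
Case 2: $x$ already occurs in $R$, so that $R'=R$. If $y$ does not exist, then $Rx=\alpha xx\equiv R$. Otherwise
\[
Rx=\alpha xy\beta x\equiv\alpha xyx\beta\equiv\alpha yxy\beta\equiv y\alpha xy\beta=yR.
\]

\noindent
Case 3: $x$ does not occur in $R$ and is not placed, so that again $R'=R$. Let $j$ be the column just after $\alpha$. The obstruction to placing $x$ there can only come from above, so $R$ is not the first row, and $x$ came from some column $p$ of the row above. The entries of $R$ from column $p$ on exceed $x$, so $j\le p$. Thus $Q$ has an entry at most $x$ in column $j$. As it is an obstruction, this entry equals $x$.

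We compare $RxQ$ and $yRQ$ after restriction to an interval. A strictly increasing subword can use the $x$ of $Q$ instead of the middle $x$, and the $y$ of $R$ instead of the initial $y$. So both words have the same value of $\is$ as $RQ$.

Both words have the same letters as $RQ$, and both have $\de\le3$. Let $r$ and $q$ stand for entries of $R$ and $Q$. If $q<x$, then the entry $\bar q$ below $q$ belongs to $\alpha$, so $q<\bar q<x$. A decreasing pair of either word that does not occur in $RQ$ has the form $xq$ or $yr$. In that case $\bar qq$ or $yx$, respectively, is a decreasing pair of $RQ$ within the same interval. A decreasing triple $rxq$ of $RxQ$ gives the decreasing triple $y\bar qq$ of $yRQ$, and a decreasing triple $yrq$ of $yRQ$ gives the decreasing triple $yxq$ of $RxQ$, again within the same interval. So the values of $\de$ agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
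By (ii) and Proposition \ref{ins}, descending induction on $k$ gives $\row(U_{2k})\equiv w_k(P)$. A strictly increasing subword of $\row(U)$ meets each column of $U$ at most once, and a strictly decreasing subword meets each row at most once. The first row and the first column attain these bounds. Hence $U_{2k}$ has $\is(w_k(P))$ columns and $\de(w_k(P))$ rows. Since $U_{2k-1}$ is contained in $U_{2k}$, the theorem follows from \eqref{max}.
\end{proof}

\section{Fillings of moon polyominoes}

In this section, we show that Propositions \ref{comm} and \ref{trunc} also give the extension conjectured by Guo and Poznanovi\'c \cite{GP} and proved in \cite{BS}.

A moon polyomino $M$ is a finite set of cells whose rows and columns are intervals, and whose columns, viewed as sets of row indices, are totally ordered by inclusion. A filling is a choice of at most one cell in each column. An ne-chain is a sequence of chosen cells, each strictly above and strictly to the right of the one before, all lying in a rectangle contained in $M$. An se-chain is defined in the same way, with ``below'' for ``above''.

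\begin{theorem}[Bloom and Saracino \cite{BS}]
The number of fillings of $M$ with $m$ chosen cells, with longest ne-chain of length $a$ and longest se-chain of length $b$, depends only on $m$, $a$, $b$ and the multiset of column heights of $M$.
\end{theorem}

\begin{proof}
The columns that contain a given set of rows occupy consecutive positions. So we can list the columns as $I_1\supseteq\cdots\supseteq I_p$ in such a way that, for each $k$, the first $k$ of them occupy consecutive positions. Let $n_k=|I_k|$, and let $B_k$ be the rectangle formed by the first $k$ columns and the rows in $I_k$. Each $B_k$ lies in $M$, and each rectangle in $M$ lies in some $B_k$.

A filling of the first $k$ columns gives a word on $[n_k]$, by reading from left to right the heights in $B_k$ of the chosen cells of $B_k$. Give this word the weight $q^d$, where $d$ is the total number of cells chosen in these columns. Let $G_k\in\A_{n_k}[q]$ be the sum of the weighted words over the fillings in which none of $B_1,\ldots,B_k$ contains an ne-chain longer than $a$ or an se-chain longer than $b$. Put $G_0=1$, $I_0=I_1$ and $n_0=n_1$.

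We obtain $G_k$ from $G_{k-1}$ in three steps. Delete the letters that correspond to rows outside $I_k$ and renumber the rest. Multiply by $1+qe_1$, on the side where the new column lies. Then apply $\tau_{a,b}$. The first step is a ring homomorphism that sends $E_{[n_{k-1}]}(t)$ to $(1+t)^{n_{k-1}-n_k}E_{[n_k]}(t)$. It therefore restricts to a map $\CC_{n_{k-1}}\to\CC_{n_k}$ that depends only on the two heights. By \eqref{tau}, every $G_k$ lies in $\CC_{n_k}[q]$, and by commutativity the side in the second step is immaterial. Hence $G_p$ depends only on $a$, $b$ and $n_1,\ldots,n_p$. Now send every word to $1$, extract the coefficient of $q^m$, and take differences in $a$ and $b$ as in Section 3.
\end{proof}

\end{document}
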